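\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\proof}{\noindent{\em Proof.\ }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\bc}{{\bf C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\wt}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Br}{Bar}
\newcommand{\heading}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\smallskip}

\begin{document}

\begin{flushleft}
{\Large Periodic cyclic homology of real and adelic Schwartz algebras}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}\\[2mm]
\parbox[t]{11.5cm}{\footnotesize
Using the invariant theory of reflection groups, we construct a quasi-isomorphism from the mixed complex of the Harish-Chandra Schwartz algebra of a reductive group to a de Rham complex on its space of tempered virtual characters. This gives the Hochschild, cyclic and periodic cyclic homology for all real, complex, $p$-adic and adelic reductive groups. We show that periodic cyclic homology is not continuous for adelic groups, determine the defect, and extend the comparison with the Hecke algebra to the finite ad\`eles.}
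\end{center}

\heading{1. Nuclear algebras without unit}

The Schwartz algebra $S(G)$ of a reductive $p$-adic group is built from unital nuclear Fr\'echet algebras by a strict inductive limit. Brodzki and Plymen \cite[Theorems 2, 3]{BP} proved that Hochschild and cyclic homology commute with such limits, and that periodic cyclic homology does so if Hochschild homology vanishes above a fixed degree. For $GL(n)$ they deduced that $HP_*(S(G))$ is the compactly supported cohomology of the tempered dual \cite[Theorems 6, 7]{BP}. Solleveld has since treated every reductive group over one non-archimedean field. He showed that $S(G)$ and the Hecke algebra $\cH(G)$ have the same periodic cyclic homology \cite{S1}, and he computed the Hochschild homology of both \cite[Theorem C]{S2}; see also \cite{S3}.

Real and adelic groups present two further difficulties. For a real group, $S(G)$ has no local units, and its Fourier transform has infinitely many components, with infinite-dimensional fibres, which are tied together by growth conditions. Wassermann's Morita equivalence \cite{W1,CHST} describes the $C^*$-completion, Song and Tang \cite{ST} construct cyclic cocycles on $S(G)$, and the theorems of Nistor \cite{Ni} and Gastaldi \cite{Ga} concern compactly supported functions. For an adelic group, Hochschild homology does not vanish above any degree.

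Theorem \ref{main} computes all three homology theories of $S(G)$ in all these cases. For a single non-archimedean field it is another form of Solleveld's result. The remaining cases, and Theorems \ref{real}--\ref{hecke} beyond that case, are new as far as we know. Solleveld's homology computations are used only in Theorem \ref{hecke}.

Throughout, $\otimes$ is the completed inductive tensor product. It is the completed projective product on Fr\'echet spaces, and the algebraic product when one factor has countable dimension and the finest locally convex topology. Tensor products over rings and $\Tor$ groups are algebraic. Homology is kernel modulo image, without closure.

We write $C(\Lambda,M)=(M\otimes\Lambda^{\otimes *},b)$ for the Hochschild complex, $H_*(\Lambda,M)$ for its homology, and $C(A)=C(A,A)$. The two-sided bar complex is $\Br(M,\Lambda,M')=(M\otimes\Lambda^{\otimes *}\otimes M',b')$. The groups $HH_*(A)$, $HC_*(A)$, $HP_*(A)$ are those of the mixed complex $(\bar\Omega\tilde A,b,B)$ of \cite[\S 2]{BP}. This is $A$ in degree $0$ and $\tilde A\otimes A^{\otimes n}$ in degree $n>0$, where $\tilde A=\bc\oplus A$. It contains $C(A)$, and the quotient is the $b'$-complex of $A$.

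Call an idempotent multiplier $e$ of a Fr\'echet algebra $A$ {\em full} if the multiplication $Ae\otimes eA\to A$ has a continuous right $A$-linear section $s$. Call $A$ {\em split} if $1$ is full. The first lemma adapts arguments of Wodzicki \cite{Wo}; compare also \cite{Cu}.

\begin{lemma}\label{compare}
{\rm (1)} If $e$ is full, then $A$ and $eAe$ are split, their Hochschild homology is computed by $C(A)$ and $C(eAe)$, and $C(eAe)\to C(A)$ is a quasi-isomorphism.

{\rm (2)} Let the split algebra $A$ be a closed ideal in $A'$. Suppose that $A'$ is Fr\'echet, or that $A'=\Lambda\oplus A$ with $\Lambda$ a subalgebra of countable dimension. Then $C(A)\to C(A',A)$ is a quasi-isomorphism. In the second case so is $C(\Lambda,A)\to C(A',A)$, provided that $\Br(A,\Lambda,A)\otimes N$ is a resolution of $A\otimes N$ for every Fr\'echet space $N$.
\end{lemma}
\proof (1) The maps $s$ and $x\mapsto es(x)e$ split $A$ and $eAe$. Applying a section to the first factor contracts the $b'$-complex, so the complexes $C$ compute $HH_*$. In the same way, $s$ and
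$$x\otimes y_1\otimes\cdots\otimes y_n\otimes z\mapsto s(x)e\otimes y_1\otimes\cdots\otimes y_n\otimes z$$
form a continuous contraction of the augmented complex $\Br(Ae,eAe,eA)\to A$.

Put $F_p=A\otimes A^{\otimes p}\otimes A$. The resolutions $F_*\to A$ and $eF_*e\to eAe$ have continuous contractions, so they stay exact after tensoring. By the usual double complex argument it is enough to compare $C(eAe,eF_pe)$ with $C(A,F_p)$. After a cyclic permutation of the factors these complexes are
$$\Br(Ae,eAe,eA)\otimes A^{\otimes p}\quad\mbox{and}\quad \Br(A,A,A)\otimes A^{\otimes p}.$$
Both resolve $A\otimes A^{\otimes p}$, compatibly with the inclusion.

(2) Products span a dense subspace of $A$, so $s$ is right $A'$-linear and contracts $\Br(A,A',A)\to A$. Hence $C(A,F_p)$ and $C(A',F_p)$ resolve $A\otimes A^{\otimes p}$. Under the last hypothesis so does $C(\Lambda,F_p)$. Conclude as in (1). \qed

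Let $I$ be a countable set with weights $\wt\sigma\geq1$ such that $\sum\wt\sigma^{-N}<\infty$ for some $N$. The rapidly decreasing functions on $I$ form a nuclear Fr\'echet algebra $\cS(I)$.

\begin{lemma}\label{diagonal}
If $A$ is split, the diagonal embedding $\cS(I)\otimes C(A)\to C(\cS(I)\otimes A)$ is a quasi-isomorphism.
\end{lemma}
\proof An $n$-chain on the right is a rapidly decreasing family of $n$-chains of $A$, with labels $(\sigma_0,\dots,\sigma_n)\in I^{n+1}$. The non-constant labels give a subcomplex complementary to the diagonal. On it define
$$h(a_0\otimes\cdots\otimes a_n)=(-1)^i\,a_0\otimes\cdots\otimes s(a_i)\otimes\cdots\otimes a_n,$$
where $i$ is the first index with $\sigma_i\neq\sigma_0$, and both factors of $s(a_i)$ have the label $\sigma_i$. This map is continuous. In $bh$, the face which joins the labels $\sigma_{i-1}$ and $\sigma_i$ is zero, and the next face gives the identity. The other faces cancel against $hb$, because $s$ is right linear. Thus $bh+hb=1$. \qed

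\heading{2. Characters and differential forms}

Let $H=(H_\sigma)_{\sigma\in I}$ be a family of non-zero Hilbert spaces, each an orthogonal sum of finite-dimensional {\em weight spaces} indexed by real numbers $\geq 1$. Choose an orthonormal basis $(\xi_j)$ of $\bigoplus H_\sigma$ adapted to these spaces, and let $\wt j$ be the weight of $\xi_j$. We assume that $\sum\wt j^{-N}<\infty$ for some $N$, and we let $\wt\sigma$ be the least weight in $H_\sigma$. Let $\cK(H)$ be the algebra of matrices which are block diagonal in $\sigma$ and rapidly decreasing in the weights of both indices.

Let $X=V\times Z$, with $V$ a Euclidean space and $Z$ a flat compact torus. Let a finite group $\Gamma$ act orthogonally on $V$ and isometrically on $Z$. A smooth operator-valued function on $X$ is {\em moderate} if it preserves the weight spaces and each of its derivatives, on a space of weight $t$ and over $\lambda\in V$, is bounded by a polynomial in $t$ and $|\lambda|$ which does not depend on $\sigma$.

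Suppose that on each $H_\sigma$ we have unitary operators $U_\gamma(x)$, given up to scalars, such that $U_\gamma(\gamma'x)U_{\gamma'}(x)$ is a multiple of $U_{\gamma\gamma'}(x)$. Suppose that they can be chosen moderate, locally over $Z$. Then $\Gamma$ acts on operator-valued functions by $(\gamma a)(\gamma x)=U_\gamma(x)a(x)U_\gamma(x)^{-1}$. The invariant Schwartz functions form a nuclear Fr\'echet algebra
$$A=A(H)=\cS(X,\cK(H))^\Gamma .$$

The group $\Gamma$ acts on the manifold $\{(\sigma,x,\gamma):\gamma x=x\}$, by conjugation on the last entry. Let $Y$ be a $\Gamma$-stable union of its connected components. The lines $\bc\, U_\gamma(x)$ form an equivariant line bundle on $Y$. We make it flat by declaring the smooth local sections $u$ with $u^{|\Gamma|}=1$ to be horizontal. These sections are moderate and commute with $A$. Let $L$ be the dual bundle. Let $\Omega^n(Y)$ be the space of $L$-valued $n$-forms on $Y$ all of whose derivatives decrease rapidly in $\wt\sigma+|\lambda|$.

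For such a section $u$, with spectral projections $p_\zeta$, put
\begin{equation}\label{chi}
\chi_0(a_0\otimes\cdots\otimes a_n)(u)=\frac1{n!}\sum_\zeta\zeta\,\tr\big(p_\zeta a_0\;d(p_\zeta a_1)\cdots d(p_\zeta a_n)\big).
\end{equation}
If $a_0$ is the adjoined unit, the factor $p_\zeta a_0$ is omitted. The $p_\zeta$ are polynomials in $u$, so $\chi_0$ is a continuous map into $\Omega^n(Y)$. Its average over $\Gamma$ is the {\em character map}
$$\chi:\bar\Omega^n\tilde A\longrightarrow\Omega^n(Y)^\Gamma .$$
Maps of this kind appear for crossed products in \cite{BN}, and for families of virtual representations of $p$-adic groups in \cite{S2}.

\begin{lemma}\label{character}
We have $\chi b=0$ and $\chi B=d\chi$. On a cycle $z=\sum a_0\otimes\cdots\otimes a_n$ of $C(A)$,
\begin{equation}\label{simple}
\chi(z)(u)=\frac1{n!}\sum\tr(u\,a_0\,da_1\cdots da_n).
\end{equation}
The right side is unchanged if $u$ and the $a_i$ are conjugated, locally, by a moderate function with moderate inverse.
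\end{lemma}
\proof Each map $a\mapsto p_\zeta a$ is a homomorphism. The first two identities therefore hold for each term of (\ref{chi}), by the Leibniz rule and the trace property.

Let $\pi$ be one of these homomorphisms, or restriction to $Y$. Let $\nabla=d+[\theta,\,\cdot\,]$, where $\theta$ is a moderate $1$-form. Then $\nabla\pi$ is a Hochschild $1$-cocycle of $A$ with values in operator-valued forms, and it differs from $d\pi$ by a coboundary. So its $n$th cup power depends on $\theta$ only up to a coboundary. If $u'$ is moderate and commutes with $\pi(A)$, the pairing $\tr(u'\pi(a_0)\psi(a_1,\dots,a_n))$ between cochains $\psi$ and chains makes the coboundary adjoint to $b$. Hence
$$\sum\tr\big(u'\pi(a_0)\nabla\pi(a_1)\cdots\nabla\pi(a_n)\big)$$
is independent of $\theta$ on a cycle.

We may thus replace $d$ in (\ref{chi}) by the connection $\sum_\zeta p_\zeta\circ d\circ p_\zeta$, for which the $p_\zeta$ are parallel. This gives (\ref{simple}) for $\chi_0$ with $\nabla$ in place of $d$, and we may then change $\nabla$ back to $d$. Conjugation by $g$ has the effect of taking $\theta=g^{-1}dg$, which proves the last assertion. With $g=U_\gamma$ it shows that $\chi_0(z)$ is already invariant, so $\chi(z)=\chi_0(z)$. \qed

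\heading{3. Reflection groups and Hochschild homology}

Let $W=W'\rtimes R$ be a finite orthogonal group on $V$, where $W'$ is generated by reflections and $R$ preserves a chamber of $W'$. The {\em walls} are the reflecting hyperplanes of $W'$, and $\Delta$ is the product of their linear equations. Put
$$P=\bc[V],\qquad Q=P^{W'},\qquad D=\cS(V)^{W'}.$$
By Chevalley's theorem, $Q=\bc[f_1,\dots,f_m]$ is a polynomial ring and $P$ is free over $Q$ of rank $|W'|$. We write $\Omega_{\rm pol}$ and $\Omega_{\cS}$ for polynomial and Schwartz forms. We shall deduce the smooth theory from the polynomial one. For other results in this direction see \cite{W2,KaS}.

\begin{lemma}\label{tor}
{\rm (1)} There are finitely many $p_k,q_k\in P$ with $\sum_kp_k\,w(q_k)=\delta_{w,1}\Delta$ for all $w\in W'$.

{\rm (2)} Let a subgroup $W_0\subset W'$ preserve a subspace $V_0\subset V$, and let $N$ be a Fr\'echet space. Then $\Tor^Q_i(D\otimes N,\Omega^n_{\rm pol}(V_0)^{W_0})$ is zero for $i>0$. For $i=0$, multiplication identifies it with $\Omega^n_{\cS}(V_0)^{W_0}\otimes N$.
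\end{lemma}
\proof (1) Write $f_i(x)-f_i(y)=\sum_lc_{il}(x,y)(x_l-y_l)$ and $\det c(x,y)=\sum_k p_k(x)q_k(y)$. If $w\ne1$, the determinant vanishes at $y=w^{-1}x$, since the matrix kills $x-w^{-1}x$. At $y=x$ it is the Jacobian of the $f_i$, which is a non-zero multiple of $\Delta$. Rescale.

(2) We first show that $P\otimes_Q(D\otimes N)\to\cS(V,N)$ is bijective. By (1),
$$\phi=\sum_kp_k\sum_{w\in W'}w(q_k\phi/\Delta).$$
Each inner sum is a skew-invariant Schwartz function divided by $\Delta$, so it lies in $D\otimes N$ by Hadamard's lemma. This gives surjectivity. If $(b_i)$ is a $Q$-basis of $P$, then $\det(w\,b_i)\neq0$ by Galois theory. So a relation $\sum b_i\phi_i=0$ with invariant $\phi_i$ forces $\phi_i=0$.

Since $P$ is flat over $Q$, it follows that
$$\Tor^Q_*(D\otimes N,\Omega^n_{\rm pol}(V_0))=\Tor^P_*(\cS(V,N),\Omega^n_{\rm pol}(V_0)).$$
By Hadamard's lemma again, independent linear equations for $V_0$ form a regular sequence on $\cS(V,N)$, with quotient $\cS(V_0,N)$. So the right side is $\Omega^n_{\cS}(V_0)\otimes N$, in degree $0$. Now take invariants under $W_0$, which acts $Q$-linearly. \qed

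For $r\in R$, let $W^r$ be the centralizer of $r$ in $W'$. Let $D_r$ be the $Q$-bimodule $D$ with the right action twisted by $r$.

\begin{lemma}\label{hkr}
The group $W^r$ acts faithfully on $V^r$ as a reflection group. The map
$$\phi\otimes q_1\otimes\cdots\otimes q_n\mapsto\frac1{n!}\,\phi\,dq_1\cdots dq_n\big|_{V^r}$$
induces an isomorphism $H_n(Q,D_r)\simeq\Omega^n_{\cS}(V^r)^{W^r}$.
\end{lemma}
\proof The first assertion is due to Springer \cite[\S 6]{Sp}. We recall the argument, since we need its details. Choose the $f_i$ so that $r(f_i)=\zeta_if_i$. Then $Q_r=Q/(f_i:\zeta_i\neq1)$ is the coordinate ring of the fixed locus of $r$ in $V_\bc/W'$. The element $r$ fixes a point of the open chamber. So $W^r$ is faithful on $V^r$. At that point $V_\bc\to V_\bc/W'$ is an $r$-equivariant local isomorphism, so the finite map $V^r_\bc/W^r\to{\rm Spec}\,Q_r$ is dominant. If $x$ and $wx$ lie in $V_\bc^r$ and off the walls, with $w\in W'$, then $rwr^{-1}x=wx$, whence $w\in W^r$. The map is therefore birational, and it is an isomorphism because $Q_r$ is normal. Thus $W^r$ has a polynomial ring of invariants and is a reflection group. Solomon's theorem \cite{So} now gives $\Omega^*_{Q_r}=\Omega^*_{\rm pol}(V^r)^{W^r}$.

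By antisymmetrization, $H_*(Q,D_r)$ is the homology of the Koszul complex $D\otimes\bigwedge(df_1,\dots,df_m)$ with differential $df_i\mapsto(\zeta_i-1)f_i$. This homology is
$$\Tor^Q_*(D,Q_r)\otimes{\textstyle\bigwedge}(df_i:\zeta_i=1)=\Tor_*^Q(D,\Omega^*_{Q_r}).$$
The map in the statement sends the antisymmetrization of $\phi\otimes df_{i_1}\cdots df_{i_n}$ to the restriction of $\phi\,df_{i_1}\cdots df_{i_n}$. It is therefore an isomorphism by Lemma \ref{tor}(2). \qed

Return to Section 2, with $X=V$ and $\Gamma=W$. Let $\eta$ be a normalized unitary $2$-cocycle of $R$, inflated to $W$. We call $A(H)$ a {\em linear model} if the $U_w$ are moderate and satisfy the following conditions.
\begin{itemize}
\item[(L1)] $U_w(w'\lambda)U_{w'}(\lambda)=\eta(w,w')U_{ww'}(\lambda)$, and $U_w(\lambda)=1$ whenever $w\in W'$ is a reflection which fixes $\lambda$.
\item[(L2)] There is a finite-dimensional $\eta$-representation $(\rho,E)$ of $R=W/W'$, with the $\rho(r)$ linearly independent, and the lowest weight space of each $H_\sigma$ contains a copy of $E$ on which $U_w(\lambda)=\rho(w)$.
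\end{itemize}
For a linear model we take $Y=I\times\coprod V^w$, over those $w\in W$ for which $V^w$ lies in no wall. These $w$ are the elements which preserve some chamber, that is, the $W'$-conjugates of the elements of $R$.

The next lemma is a smooth form of Wassermann's Morita equivalence \cite{W1}. We prove it by a formula, because we need bounds which are uniform in $\sigma$.

\begin{lemma}\label{full}
In a linear model, the projection $e$ onto the copies of $E$ is full.
\end{lemma}
\proof Every linear endomorphism of $\End E$ has the form $x\mapsto\sum_l m'_lxm_l$. By (L2), there is one which sends $\rho(r)^{-1}$ to $\delta_{r,1}$ for all $r\in R$. Then $\sum_l\rho(r)m'_l\rho(r)^{-1}m_l=\delta_{r,1}$. For $c=(k,l)$ put $g_c=q_km'_l$ and $h_c=p_km_l$, with $p_k,q_k$ as in Lemma \ref{tor}(1). We obtain
\begin{equation}\label{galois}
\sum_cw(g_c)\,h_c=\delta_{w,1}\Delta\qquad(w\in W).
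\end{equation}

Fix a unit vector $\xi\in E$. For $\xi_j\in H_\sigma$ let $t_j=\xi_j\xi^*$, a constant operator of rank one on $H_\sigma$. Define the $W$-invariant functions
$$x_{jc}=\sum_{w\in W}w(t_jg_c/\Delta),\qquad y_{jc}=\frac1{|W|}\sum_{w\in W}w(h_ct_j^*).$$
The first maps $E$ to the weight space of $\xi_j$, and the second goes in the opposite direction. Since $w(\Delta)=\pm\Delta$, the function $\Delta x_{jc}$ is smooth. It changes sign under each reflection of $W'$, so by (L1) it vanishes on each wall. Divide by the factors of $\Delta$ one at a time, using Hadamard's integral formula. We find that $x_{jc}$ is smooth, and that every derivative of $x_{jc}$ and of $y_{jc}$ is bounded by a polynomial in $\wt j$ and $|\lambda|$.

By (\ref{galois}), $\sum_cx_{jc}h_ct_j^*=t_jt_j^*$. Sum this over the $\xi_j$ in one weight space and average over $W$. It follows that the corresponding finite sum $\sum x_{jc}y_{jc}$ is the projection onto that weight space. For $a\in A$ put
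$$s(a)(\lambda,\lambda')=\exp\big(-(|\lambda|^2-|\lambda'|^2)^2\big)\sum_{j,c}x_{jc}(\lambda)\otimes y_{jc}(\lambda')a(\lambda').$$
The function $y_{jc}a$ and its derivatives decrease rapidly in $\wt j$, in $\lambda'$ and in the column index. The other three matrix indices have weight at most $\wt j$. Rapid decrease in $\lambda$ follows from
$$1+|\lambda|^2\leq(1+|\lambda'|^2)\big(1+\big||\lambda|^2-|\lambda'|^2\big|\big).$$
So $s$ is a continuous map into $\cS(V,\cK(H))^{\otimes2}$. Its values are $W\times W$-invariant and lie in $Ae\otimes eA$. It is right $A$-linear, and setting $\lambda=\lambda'$ shows that it is a section. \qed

\begin{theorem}\label{linear}
A linear model $A(H)$ is split, and $\chi$ induces isomorphisms $HH_n(A(H))\simeq\Omega^n(Y)^W$.
\end{theorem}
\proof Let $E_0$ be the twisted group algebra of $R$, with basis $\epsilon_r$ and product $\epsilon_r\epsilon_{r'}=\eta(r,r')\epsilon_{rr'}$. It is an $\eta$-representation under left multiplication. Add a copy of $E_0$ to the lowest weight space of each $H_\sigma$. By Lemmas \ref{full} and \ref{compare}(1), all the algebras in
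$$A(E)\subset A(H),\qquad A(E)\subset A(H\oplus E_0),\qquad A(E_0)\subset A(H\oplus E_0)$$
are split, and these inclusions induce isomorphisms on $HH_*$. The equivariant bundle $L$ depends only on $\eta$, and $\chi$ commutes with the inclusions. So we may assume that every $H_\sigma$ is $E_0$.

Now $A(H)=\cS(I)\otimes A_0$, where $A_0=(D\otimes\End E_0)^R$ is the model with $I$ a point. Tensoring with the nuclear space $\cS(I)$ preserves exact complexes of Fr\'echet spaces. By Lemma \ref{diagonal} we may therefore assume that $I$ is a point.

Put $\Lambda=(Q\otimes\End E_0)^R$. Let a function $\phi$ in $D$ or $Q$ act by $\epsilon_g\mapsto g(\phi)\epsilon_g$, and let $\tau_r$ be right multiplication by $\epsilon_r^{-1}$. These operators are $R$-invariant, and $\tau_r\phi\tau_r^{-1}=r(\phi)$. An invariant matrix is determined by one row, so
$$A_0=\bigoplus_{r\in R}D\tau_r,\qquad\Lambda=\bigoplus_{r\in R}Q\tau_r.$$
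For a $\Lambda$-bimodule $M$, the inclusion $Q\subset\Lambda$ induces an isomorphism
\begin{equation}\label{coinv}
H_*(Q,M)_R\simeq H_*(\Lambda,M),
\end{equation}
where $R$ acts through conjugation by the $\tau_r$; see \cite{Lz}. Indeed, this is clear in degree $0$, coinvariants are exact, and free $\Lambda$-bimodules are free $Q$-bimodules.

Apply Lemma \ref{tor}(2) to $W'\times W'$ acting on $V\times V$, with $V_0$ and $W_0$ the diagonals and $n=0$. It shows that $H_*(Q,D\otimes N\otimes D)$ is $D\otimes N$, in degree $0$. Hence $H_*(Q,A_0\otimes N\otimes A_0)$ is a sum of copies of $D\otimes N$ indexed by $R\times R$, which $R$ permutes freely. Multiplication identifies the coinvariants with $A_0\otimes N$. By (\ref{coinv}), $\Br(A_0,\Lambda,A_0)\otimes N$ resolves $A_0\otimes N$. Lemma \ref{compare}(2) now gives quasi-isomorphisms
$$C(A_0)\longrightarrow C(\Lambda\oplus A_0,A_0)\longleftarrow C(\Lambda,A_0).$$
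Formula (\ref{simple}) defines compatible chain maps on all three complexes. By (\ref{coinv}) and Lemma \ref{hkr},
$$HH_n(A_0)\simeq T_R,\qquad\mbox{where}\quad T=\bigoplus_{t\in R}\Omega^n_{\cS}(V^t)^{W^t}.$$
On the other hand, evaluation on the sections $\rho(t)$ identifies $T$ with $\Omega^n(Y)^{W'}$, so the target of $\chi$ is $T^R$.

It remains to compute $\chi$. Take a chain $\phi\tau_t\otimes q_1\otimes\cdots\otimes q_n$, and let $\omega$ be its image under the map of Lemma \ref{hkr}. Evaluate the trace in (\ref{simple}) on $V^r$, with $u=\rho(r)$, in the basis $(\epsilon_g)$. The diagonal entry at $\epsilon_g$ vanishes unless $r=gtg^{-1}$. In that case $\epsilon_r\epsilon_g=c\,\epsilon_g\epsilon_t$ for a scalar $c$, and the entry contributes $c\,g(\omega)$. We have
$$\tau_g\tau_t\tau_g^{-1}=c\,\tau_r,\qquad\rho(g)^{-1}\rho(r)\rho(g)=c\,\rho(t).$$
So $\omega\mapsto c\,g(\omega)$ is the action of $g$ on $T$ in both identifications. Thus $\chi$ is the norm map $T_R\to T^R$, which is bijective. \qed

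\heading{4. Periodic cyclic homology of $S(G)$}

Let $(G_v)$ be a finite or countable family of groups, each the group of rational points of a connected reductive group over a local field. We assume that all but finitely many $G_v$ are non-archimedean and unramified, with a chosen hyperspecial subgroup $K_v$. Let $G$ be the restricted product. This covers reductive groups over any local field, and over the ad\`eles or finite ad\`eles of any global field.

By restriction of scalars, the archimedean factors form one real group $G_\infty$, possibly trivial. Let $S(G_\infty)$ be its full Harish-Chandra Schwartz algebra, with no finiteness condition under a maximal compact subgroup. Then
$$S(G)=\varinjlim A_\alpha,\qquad A_\alpha=S(G_\infty)\otimes\bigotimes_{v\in\Sigma_\alpha}S(G_v//K_{v,\alpha})\qquad(\alpha=1,2,\dots).$$
Here the increasing finite sets $\Sigma_\alpha$ exhaust the non-archimedean indices and contain the exceptional ones, and the compact open subgroups $K_{v,\alpha}$ shrink to $1$. The transition maps insert the idempotent $e_{K_v}$ at each new index. This is a strict inductive limit of nuclear Fr\'echet algebras.

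We recall the harmonic analysis of one factor. For a Levi subgroup $M$, let $X_M$ be the group of its unitary unramified characters. It is a compact torus in the non-archimedean case and a vector space $V$ in the real case. Choose representatives $(M,\sigma)$ for the discrete series of Levi subgroups, up to conjugacy and twisting by $X_M$. In the real case take $\sigma$ trivial on the connected split centre of $M$. The representations $\pi_x$ induced from $\sigma\otimes x$ act on one Hilbert space $H_\sigma$. We realize it on a good maximal compact subgroup, which is $K_v$ whenever $K_v$ is defined. The finite group
$$\Gamma_\sigma=\{(w,x_0)\in W(M)\ltimes X_M:w\sigma\simeq\sigma\otimes x_0\}$$
acts on $X_M$ by $x\mapsto x_0\,w(x)$. In the real case it is a linear group $W_\sigma$. The normalized intertwining operators $U_\gamma(x)$ from $\pi_x$ to $\pi_{\gamma x}$ are unitary. Up to scalars they are multiplicative and real analytic in $x$. The Plancherel density $\mu$ is a $\Gamma_\sigma$-invariant real analytic function on $X_M$. We use four known results.

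\begin{itemize}
\item[(F1)] (Harish-Chandra, Knapp--Stein, Silberger; \cite{KS,Si}, \cite[\S 2]{A2}.) The stabilizer of $x$ is $\Gamma_x=\Gamma'_x\rtimes R_x$. Here $\Gamma'_x$ consists of the $\gamma$ for which $U_\gamma(x)$ is scalar. It is a reflection group on the tangent space, and $R_x$ is the stabilizer of a chamber. The $U_r(x)$, $r\in R_x$, are linearly independent. The reflections in $\Gamma'_x$ are those whose rank one factor in $\mu$ vanishes at $x$. Thus, near $x$, the zero set of $\mu$ is the union of the walls of $\Gamma'_x$.

\item[(F2)] (Harish-Chandra, Waldspurger \cite{Wal}; see \cite[\S 2]{S1}.) For non-archimedean $v$, the Fourier transform is an isomorphism of Fr\'echet algebras from $S(G_v//K)$ onto the finite sum $\bigoplus_\sigma C^\infty(X_M,\End H_\sigma^K)^{\Gamma_\sigma}$. There are arbitrarily small $K$ such that, if $H_\sigma^K\neq0$, every irreducible constituent of every $\pi_x$ has non-zero $K$-fixed vectors \cite[\S 3]{Be}. We choose the $K_{v,\alpha}$ of this kind, inside the chosen maximal compact subgroup. Then (F1) remains true on $H_\sigma^K$.

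\item[(F3)] (Arthur \cite{A1,A4}, \cite[Lemma 2.1]{A3}.) In the real case, give the $K$-type $\delta$ in $H_\sigma$ the weight $1+|\sigma|+\|\delta\|$, where $|\sigma|$ is the norm of the infinitesimal character and $\|\delta\|$ is Vogan's norm. The number of basis vectors of weight at most $t$ grows polynomially. The operators $U_w(\lambda)$ are moderate, uniformly in $\sigma$. The Fourier transform is a topological isomorphism from $S(G_\infty)$ onto the algebra of $W_\sigma$-invariant families $a(\sigma,\lambda)$ whose matrix entries, with all derivatives, decrease rapidly in $\lambda$ and in the weights.

\item[(F4)] (Vogan \cite[Ch.~6]{Vo}; see \cite[\S 2]{CD}.) In the real case, the lowest $K$-types of $H_\sigma$ have multiplicity one and norm $O(1+|\sigma|)$. Every irreducible constituent of $\pi_0$ contains one of them.
\end{itemize}

For one factor, or for a finite product, let $Y$ be the union of those connected components of $\{(\sigma,x,\gamma):\gamma x=x\}$ on which $\mu$ is not identically zero. By (F1), its points modulo the groups $\Gamma_\sigma$ are the triples $(M,\sigma\otimes x,r)$, $r\in R_x$, by which Arthur parametrizes virtual tempered characters \cite[\S 3]{A2}. The zero set of $\mu$ plays a related role in the $K$-theory computation of Clare and Crisp \cite{CC}.

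\begin{lemma}\label{arch}
After conjugation by a moderate unitary function, $S(G_\infty)$ is a finite direct sum of linear models, with $\eta=1$ and $R$ abelian. The two definitions of $Y$ agree.
\end{lemma}
\proof We normalize on lowest $K$-types, following Delorme \cite{De}. Write $W_\sigma=W'_\sigma\rtimes R_\sigma$ for the decomposition (F1) at $\lambda=0$. Only finitely many triples $(M,W'_\sigma,R_\sigma)$ occur. Fix one, $(M,W',R)$, and let $I$ be the corresponding set of $\sigma$.

By (F4), $U_w(\lambda)$ acts on the $i$th lowest $K$-type by a scalar $c_i(w,\lambda)$. Divide $U_w$ by $c_1$. The operators remain moderate and now satisfy the cocycle identity exactly. Let $w\in W'$ be a reflection, and let $\lambda$ be a generic point of its wall near $0$. Then $\mu(\lambda)=0$, so $w\in\Gamma'_\lambda$ by (F1), and $U_w(\lambda)=1$. By analyticity this holds on the whole wall. This proves (L1).

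The functions $\rho_i(w)=c_i(w,0)$ are characters of $R=W/W'$. A linear combination of the $U_r(0)$ which vanishes on all the lowest $K$-types is zero, by (F4). By (F1), the $\rho_i$ therefore span the functions on $R$. So $R$ is abelian and all its characters occur. For each character choose a line in a corresponding lowest $K$-type, and let $E$ be the sum of these lines.

On one such line write $c_i(w,\lambda)=\rho_i(w)\exp(\sqrt{-1}\,\theta_w(\lambda))$, with $\theta_w$ smooth and $\theta_w(0)=0$. Then $\theta_{ww'}(\lambda)=\theta_w(w'\lambda)+\theta_{w'}(\lambda)$. So $\theta=|W|^{-1}\sum_w\theta_w$ satisfies $\theta_w(\lambda)=\theta(\lambda)-\theta(w\lambda)$. Let $g$ be $\exp(\sqrt{-1}\,\theta)$ on each line and $1$ on $E^\perp$. It is moderate, because $\sqrt{-1}\,d\theta_w=c_i^{-1}dc_i$. The operators $g(w\lambda)U_w(\lambda)g(\lambda)^{-1}$ satisfy (L1) and (L2).

Finally, by analyticity and (F1) at $0$, the function $\mu$ vanishes on $V^w$ exactly when $V^w$ lies in a wall. \qed

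By (F2) and Lemma \ref{arch}, each $A_\alpha$ is a finite sum of algebras of the kind considered in Section 2, namely
\begin{equation}\label{block}
A=A(H)\otimes C^\infty(Z,\End F)^\Gamma .
\end{equation}
Here $A(H)$ is a linear model for a group $W$ on $V$, the space $F$ has finite dimension, and the action of $\Gamma$ over the torus $Z$ satisfies (F1). The algebra $A$ is split, since its second factor is unital.

\begin{lemma}\label{glue}
For the algebra {\rm (\ref{block})}, $\chi$ induces isomorphisms $HH_n(A)\simeq\Omega^n(Y)^{W\times\Gamma}$.
\end{lemma}
\proof Fix $x\in Z$. For $\gamma\in\Gamma_x$ choose smooth unitary representatives $U_\gamma(y)$ on a ball about $x$. We may arrange that $\rho(\gamma)=U_\gamma(x)$ depends only on the image of $\gamma$ in $R_x$, that $\rho(1)=1$, and that $\det U_\gamma(y)$ is constant. The multiplier of $U$ is then constant, and so equals that of $\rho$. Therefore
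$$g(y)=\frac1{|\Gamma_x|}\sum_{\gamma\in\Gamma_x}U_\gamma(y)^{-1}\rho(\gamma)$$
satisfies $g(x)=1$ and $U_\gamma(y)g(y)=g(\gamma y)\rho(\gamma)$.

Take a ball $O$ about $x$, of radius $\varepsilon$, such that $g$ is invertible on its closure and its distinct $\Gamma$-translates have disjoint closures. Let $J\subset A$ be the closed ideal of functions which vanish outside $V\times\Gamma O$. In coordinates centred at $x$, the map $y\mapsto y/\sqrt{\varepsilon^2-|y|^2}$ is a $\Gamma_x$-equivariant diffeomorphism $O\to T_xZ$. It identifies the smooth functions and forms which vanish outside $O$ with Schwartz functions and forms. Together with conjugation by $g$, it identifies $J$ with a linear model for $W\times\Gamma_x$ on $V\times T_xZ$. Indeed, by (F1), condition (L1) holds and (L2) holds for $E\otimes F$.

This identification respects $Y$, by (F1), and it respects $\chi$ on cycles, by Lemma \ref{character}. So, by Theorem \ref{linear}, $J$ is split and $\chi$ maps $HH_n(J)$ bijectively onto the invariant forms which vanish outside $V\times\Gamma O$.

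Cover $Z$ by finitely many such sets $\Gamma O_i$, with ideals $J_i$, and choose a subordinate $\Gamma$-invariant partition of unity $(\varphi_i)$. Writing $\omega=\sum\varphi_i\omega$ shows that $\chi$ is onto. Let $z\in C(A)$ be a cycle with $\chi(z)=0$. Multiplying its first factor by the central function $\varphi_i$ gives a cycle $\varphi_iz\in C(A,J_i)$. By Lemma \ref{compare}(2), this is homologous to a cycle $z_i\in C(J_i)$. By (\ref{simple}), $\chi(z_i)=\varphi_i\chi(z)=0$. So each $z_i$ is a boundary, and hence so is $z=\sum\varphi_iz$. \qed

Let $\Omega^*_\alpha$ be the sum of the complexes $\Omega^*(Y)^{W\times\Gamma}$ over the summands of $A_\alpha$. Define $\Omega^*_\alpha\to\Omega^*_{\alpha+1}$ by extending forms by zero to new components, and multiplying by the closed $0$-form $\chi(e_{K_v})$ at each new index. Put
$$\Omega^*_{\rm temp}(G)=\varinjlim\Omega^*_\alpha,\qquad H^*_{\rm temp}(G)=H^*(\Omega^*_{\rm temp}(G),d).$$
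For a finite product, $\Omega^*_{\rm temp}(G)$ consists of the invariant $L$-valued forms on $Y$ which are Schwartz in the archimedean variables and compactly supported in the others.

\begin{theorem}\label{main}
The character map is a quasi-isomorphism of mixed complexes
$$\chi:(\bar\Omega\widetilde{S(G)},b,B)\longrightarrow(\Omega^*_{\rm temp}(G),0,d).$$
Consequently, for $n\geq0$ and $j=0,1$,
\begin{eqnarray*}
HH_n(S(G))&\simeq&\Omega^n_{\rm temp}(G),\\
HC_n(S(G))&\simeq&\Omega^n_{\rm temp}(G)/d\Omega^{n-1}_{\rm temp}(G)\ \oplus\ \bigoplus_{k\geq1}H^{n-2k}_{\rm temp}(G),\\
HP_j(S(G))&\simeq&\prod_{k\geq0}H^{j+2k}_{\rm temp}(G).
\end{eqnarray*}
\end{theorem}
\proof We check that the maps $\chi$ for the $A_\alpha$ are compatible on chains. When $K$ shrinks to $K'$, the space $H_\sigma^K$ is a constant subspace of $H_\sigma^{K'}$ which the $U_\gamma$ preserve. So (\ref{chi}) is unchanged. At a new index $v$, the operator $e=\pi_x(e_{K_v})$ is a constant projection of rank at most one. A horizontal section $u_v$ of finite order satisfies $u_ve=\zeta_ve$, with $\zeta_v$ a locally constant root of unity. Hence
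$$p_\zeta(u\otimes u_v)\,(a\otimes e)=p_{\zeta/\zeta_v}(u)\,a\otimes e.$$
So (\ref{chi}) is multiplied by $\tr(u_ve)=\chi(e_{K_v})(u_v)$. This factor is invariant, so the same holds after averaging.

By \cite[Theorem 1]{BP}, the mixed complex of $S(G)$ is the direct limit of those of the $A_\alpha$. Thus $\chi$ is defined, and it is a quasi-isomorphism by Lemmas \ref{character} and \ref{glue}. A quasi-isomorphism of mixed complexes induces isomorphisms on $HC$ and $HP$ \cite[\S\S 2.5, 5.1]{Lo}. For a mixed complex with $b=0$ these groups are as stated. \qed

For $p$-adic $GL(n)$ all $R$-groups are trivial, so only $\gamma=1$ occurs in $Y$, and we recover \cite[Theorem 7]{BP}. For one local field, surjectivity in degree $0$ is Arthur's trace Paley--Wiener theorem \cite{A4}. For real groups the cohomology can be listed explicitly.

\begin{theorem}\label{real}
Let $G$ be real or complex. Let ${\mathcal E}_n$ be the set of pairs $(\sigma,r)$ such that $W'_\sigma=1$, $r\in R_\sigma$, $\dim V^r=n$, and $R_\sigma$ preserves the orientation of $V^r$. Give $(\sigma,r)$ the weight $1+|\sigma|$. Then
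$$H^n_{\rm temp}(G)\simeq\cS({\mathcal E}_n),\qquad HP_j(S(G))\simeq\bigoplus_{k\geq0}\cS({\mathcal E}_{j+2k}).$$
\end{theorem}
\proof By Lemma \ref{arch}, $L$ is equivariantly trivial, and $\Omega^*_{\rm temp}(G)$ is a finite sum of complexes
$$\cS(I)\otimes\Big(\bigoplus_{r\in R}\Omega^*_{\cS}(V^r)^{W^r}\Big)^R.$$
Integration identifies the cohomology of $\Omega^*_{\cS}(V^r)$ with the orientation line of $V^r$, in top degree. If $W'\neq1$, its longest element commutes with $R$. So $W^r$ is a non-trivial reflection group on $V^r$, by Lemma \ref{hkr}, and it leaves no invariants. If $W'=1$, the abelian group $R$ acts on each $V^r$ separately, and the invariants are as described. By (F4), the weights $\wt\sigma$ and $1+|\sigma|$ are equivalent. \qed

For $SL(2,{\bf R})$, the set ${\mathcal E}_0$ consists of the discrete series and one pair from the reducible principal series, and ${\mathcal E}_1$ is empty. We next determine exactly when the continuity statement of \cite[Theorem 6]{BP} holds.

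\begin{theorem}\label{continuity}
The natural map $\varinjlim HP_j(A_\alpha)\to HP_j(S(G))$ is the inclusion
$$\bigoplus_{k\geq0}H^{j+2k}_{\rm temp}(G)\subset\prod_{k\geq0}H^{j+2k}_{\rm temp}(G).$$
It is bijective if and only if all but finitely many $G_v$ are compact. In particular, it is bijective for every finite product, and it is not surjective for the group of ad\`eles, or of finite ad\`eles, of any non-trivial connected reductive group.
\end{theorem}
\proof Each $\Omega^*_\alpha$ is a bounded complex, so the first assertion follows from the proof of Theorem \ref{main}. If almost all $G_v$ are compact, the bound is uniform and the inclusion is an equality.

For the converse, note that the complex of each $S(G_v//K)$ has finite-dimensional cohomology and splits continuously, by Hodge theory. The K\"unneth formula therefore gives
\begin{equation}\label{kunneth}
H^*_{\rm temp}(G)=H^*_{\rm temp}(G_\infty)\otimes{\bigotimes_v}'H^*_{\rm temp}(G_v),
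\end{equation}
where the product is restricted with respect to the classes $\chi(e_{K_v})$. Every non-archimedean factor has non-zero classes $\chi(e_K)$ in degree $0$.

The first factor in (\ref{kunneth}) is non-zero. Indeed, a fundamental Cartan subgroup has no real roots, so the associated Levi subgroup has a discrete series $\sigma$ whose Harish-Chandra parameter is regular for $G_\infty$. Then $W_\sigma=1$, and Theorem \ref{real} applies to $(\sigma,1)$.

Now let $G_v$ be unramified and non-compact. Its minimal Levi subgroup is a maximal torus $M$ with $\dim X_M>0$. The maximal compact subgroup $M^0$ is Zariski dense in $M$. So, for $w\neq1$ in $W(M)$, the map $m\mapsto w(m)m^{-1}$ has infinite image on $M^0$, and the characters of $M^0$ fixed by $w$ form a subgroup of infinite index. By B.~H.~Neumann's lemma, finitely many such subgroups cannot cover the character group. Extend a character which lies in none of them to a unitary character $\sigma$ of $M$. Then $\Gamma_\sigma=1$, and $H^1_{\rm temp}(G_v)$ contains $H^1(X_M)\neq0$.

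If there are infinitely many such $v$, then (\ref{kunneth}) shows that $H^n_{\rm temp}(G)\neq0$ for all large $n$, and the inclusion is proper. This applies to a non-trivial group over a global field, which splits at infinitely many places. \qed

For the finite id\`eles of ${\bf Q}$, for example, $H^n_{\rm temp}=C^\infty(\widehat{\bf Z}^\times)\otimes\bigwedge^n(\bigoplus_p\bc)$. Since continuity fails, Solleveld's comparison theorem \cite{S1} cannot be carried over to the ad\`eles by taking a limit of periodic groups. It is nevertheless true there.

\begin{theorem}\label{hecke}
If all the $G_v$ are non-archimedean, the inclusion of $\cH(G)=C_c^\infty(G)$ in $S(G)$ induces isomorphisms
$$HP_j(\cH(G))\simeq HP_j(S(G))\simeq\prod_{k\geq0}H^{j+2k}_{\rm temp}(G).$$
\end{theorem}
\proof For an algebra $A$, let $h_*(A)$ be the cohomology of $B$ on $HH_*(A)$. For one factor $G_v$, Solleveld \cite[Theorems C and F]{S2} identifies the Hochschild homology of each Bernstein block of $\cH(G_v)$ with twisted invariant algebraic forms on a finite union of complex tori. The same families of representations identify that of the block of $S(G_v)$ with the corresponding smooth forms on the compact tori, and $B$ becomes $d$. Restriction to the compact tori is an isomorphism in de Rham cohomology. So $h_*(\cH(G_v))\to h_*(S(G_v))=H^*_{\rm temp}(G_v)$ is bijective.

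The functor $h_*$ commutes with algebraic direct limits. It also satisfies the K\"unneth formula for unital algebras, since $B$ is a derivation for the shuffle product on $HH_*$ \cite[\S\S 4.2, 4.3]{Lo}. So $h_*(\cH(G))$ is the restricted tensor product of the $h_*(\cH(G_v))$. By (\ref{simple}), $\chi$ takes shuffle products to exterior products. By (\ref{kunneth}), the map $h_*(\cH(G))\to h_*(S(G))$ is therefore bijective.

Filter the periodic $(b,B)$-bicomplexes by columns. The filtrations are exhaustive and complete, and the second pages of their spectral sequences are given by $h_*$. The Eilenberg--Moore comparison theorem \cite[Theorem 5.5.11]{We} gives the first isomorphism. The second is Theorem \ref{main}. \qed

\end{document}
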